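\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\mathrm e}
\def\dd{\mathrm d}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\dive{\operatorname{div}}
\let\g=\gamma
\let\la=\lambda
\let\al=\alpha
\let\pa=\partial
\let\eps=\varepsilon

\begin{document}

\title[Infinitely many analytic converging shocks]{Infinitely many analytic converging shocks for the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Guderley's problem of a strong self-similar shock converging in an ideal gas at rest, in dimension two or three. For every adiabatic exponent $\gamma\ge2$, we prove that there are infinitely many similarity exponents for which the flow behind the shock is real analytic, and a whole interval of exponents for which it is $C^1$. Thus analyticity does not determine the rate of collapse. The existence of even one such shock had been proved only for $\gamma\le3$, and it now holds for all $\gamma>1$. The analytic exponents accumulate at an explicit value where the sonic point degenerates, as in the constructions of smooth implosions by Merle, Rapha\"el, Rodnianski and Szeftel and by Shao, Wang, Wei and Zhang. The proof uses no computer assistance.
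\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motion of an inviscid ideal gas is governed by the full Euler system
\begin{equation}\label{Euler}
\begin{cases}
\pa_t\rho+\dive(\rho\mathbf u)=0,\\
\pa_t(\rho\mathbf u)+\dive(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\\
\pa_t\mathcal E+\dive\big((\mathcal E+p)\mathbf u\big)=0,\qquad \mathcal E=\frac12\rho|\mathbf u|^2+\frac p{\g-1}.
\end{cases}
\end{equation}
The density $\rho$, the velocity $\mathbf u$ and the pressure $p$ depend on $(t,y)\in(-\infty,0)\times\R^d$, where $d\in\{2,3\}$. The constant $\g>1$ is the adiabatic exponent, and $c=\sqrt{\g p/\rho}$ is the sound speed. We are interested in solutions with a shock on the sphere $|y|=(-t)^{1/\la}$, which reaches the origin at $t=0$.

\subsection{Historical background}

\subsubsection{Converging shocks}
Self-similar converging shocks were introduced by Guderley \cite{Gu} and, independently, by Landau and Stanyukovich, see \cite{St}. They are the standard example of self-similarity of the second kind \cite[Chapter XII]{ZR}. The exponent $\la$ does not follow from a conservation law. It is selected by requiring a trajectory of a planar ODE to pass regularly through a sonic point.

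The numerical and formal studies of Brushlinskii and Kazhdan \cite{BK} and of Lazarus \cite{La} indicate that this selection is delicate. Above a threshold, $\g\approx1.87$ for $d=3$ and $\g\approx1.91$ for $d=2$, the relevant sonic point is a node. An interval of exponents should then give profiles of finite regularity, a possibility that goes back to Gel'fand. These works also discuss analytic members of such families, and the role played by integer ratios of the eigenvalues at the node.

Rigorous results are recent. Jenssen and Tsikkou \cite{JT} showed that similarity flows of this kind are weak solutions across the collapse time. Jang, Liu and Schrecker \cite{JLS1} proved that an analytic converging shock exists for $1<\g\le3$, with partial uniqueness statements for the smaller values of $\g$. They constructed the reflected shock in \cite{JLS2}. Cialdea, Shkoller and Vicol \cite{CiSV} showed that a Guderley shock can emerge from shock-free data. As far as we know, both parts of the following question have remained open.

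\begin{problem}\label{Pb}
Is there a converging shock with an analytic profile for every $\g>1$? Does analyticity of the profile determine the exponent $\la$?
\end{problem}

\subsubsection{Smooth implosions}
Our approach comes from the theory of shock-free implosions of an isentropic gas. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS1,MRRS2} found sequences of smooth profiles by letting the self-similar speed approach a value at which the sonic node merges with another singular point. The ratio $R$ of the eigenvalues at the node then tends to infinity. Shao, Wang, Wei and Zhang \cite{SWWZ} treated the monatomic gas, for which three singular points merge. In their proof, the intermediate value theorem gives a smooth crossing for some $R\in(N,N+1)$, and the parity of $N$ decides whether the curve continues to spatial infinity. Both works rely on sharp asymptotics of Taylor coefficients and on a constant whose non-vanishing is checked numerically. See \cite{BCG,CGSS,CSV,CRS} for other constructions and for stability and instability results.

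\subsubsection{Merging singular points}
Kristiansen and Szmolyan \cite{KS} studied the mechanism of \cite{MRRS1} for a class of unfoldings of a saddle-node, again under a non-vanishing condition. The complex time coordinate of Section \ref{Sec.cross}, and the continuation of a separatrix to complex values of the parameter, are known tools in the analytic theory of such unfoldings; see Glutsyuk \cite{Gl} and Klime\v s \cite{Kl}.

\subsection{Main results}
Let $\la>1$ and $x=\ln\big(|y|/(-t)^{1/\la}\big)$. Ahead of the shock, where $x<0$, the gas is cold and at rest: $(\rho,\mathbf u,p)=(1,0,0)$. For $x>0$ we put
\begin{equation}\label{ansatz}
\mathbf u=-\frac{y}{\la(-t)}\,w(x),\qquad c=\frac{|y|}{\la(-t)}\,\sigma(x),\qquad\rho=\varrho(x).
\end{equation}
The Rankine--Hugoniot conditions read
\begin{equation}\label{RH}
w(0)=\frac2{\g+1},\qquad\sigma(0)^2=\frac{2\g(\g-1)}{(\g+1)^2},\qquad\varrho(0)=\frac{\g+1}{\g-1}.
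\end{equation}
A \emph{converging shock with exponent $\la$} is a profile $(w,\sigma,\varrho)\in C^1([0,\infty))$ such that
\begin{itemize}
\item $w<1$, $\sigma>0$, $\varrho>0$, and \eqref{RH} holds;
\item \eqref{ansatz} solves \eqref{Euler} for $x>0$;
\item $\e^{\la x}w$, $\e^{\la x}\sigma$ and $\varrho$ have finite limits as $x\to\infty$, the last two being positive.
\end{itemize}
The last condition says that the flow has a limit at $t=0$ for $y\ne0$. We call the shock \emph{analytic} if its profile is real analytic on $[0,\infty)$. Define
\begin{equation}\label{lastar}
\begin{gathered}
\al_0=\frac{1+\sqrt{1+4\g(\g-1)/d}}{\g(\g-1)},\qquad\al=\min\Big\{\al_0,\sqrt{2/\g}\Big\},\\
\la_*=1+\frac{(d-1)\al}{(1+\al)(\al+2/\g)}.
\end{gathered}
\end{equation}

\begin{theorem}\label{Main}
Let $d\in\{2,3\}$ and $\g\ge2$. There is $\la_0\in(1,\la_*)$ with the following properties.
\begin{enumerate}[(i)]
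\item There is an analytic converging shock with exponent $\la_0$.
\item There is a converging shock with exponent $\la$ for every $\la\in(\la_0,\la_*)$.
\item There is a sequence $\la_0<\la_1<\la_2<\cdots$ tending to $\la_*$ such that each $\la_n$ is the exponent of an analytic converging shock.
\end{enumerate}
\end{theorem}

For small $\g$ we quote the following result, which is not used in the proof of Theorem \ref{Main}.

\begin{theorem}[\cite{JLS1}]
For $d\in\{2,3\}$ and $1<\g\le3$, an analytic converging shock exists.
\end{theorem}

Together, the two theorems answer Problem \ref{Pb}.

\begin{corollary}
Let $d\in\{2,3\}$. An analytic converging shock exists for every $\g>1$. For every $\g\ge2$, there are infinitely many, with pairwise different exponents.
\end{corollary}

We add some comments.
\begin{enumerate}[1.]
\item For $\g=2$ we have $\la_*=(d+3)/4$. For $\g=d=3$ we have $\la_*=8/5$. As $\g\to\infty$, $\la_*\to\sqrt d$.
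\item The solution in (i) crosses the sonic point in the fast eigendirection. The solutions in (ii) and (iii) cross it in the slow eigendirection, and for them $w$ is not monotone.
\item For one value of $\g$ in each dimension we have $\al_0=\sqrt{2/\g}$, namely $\g\approx2.55$ for $d=3$ and $\g\approx2.84$ for $d=2$. Three singular points then merge at $\la=\la_*$, as in \cite{SWWZ}. These values are covered by the theorem.
\item Our barriers need $\g\ge2$, so we do not reach the numerically predicted thresholds $1.87$ and $1.91$. We do not classify all exponents, and we prove nothing about stability.
\end{enumerate}

\noindent\emph{Notation.} From now on $d\in\{2,3\}$ and $\g\ge2$ are fixed, and constants may depend on them. We write
\[
m=d-1,\qquad\ell=2/\g,\qquad s=\sqrt\ell\le1,\qquad\beta=\la-1,\qquad k=\ell\beta,\qquad\beta_*=\la_*-1.
\]

\section{The autonomous ODE system and sketch of the proof}

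\subsection{The autonomous ODE system and its singular points}
Let $j=\g^{-1}\pa\ln p/\pa\ln|y|$, which is a function of $x$. For the ansatz \eqref{ansatz}, the equations for mass, pressure and momentum, and the relation $\g p=\rho c^2$, become
\begin{equation}\label{ss}
\begin{aligned}
(1-w)(\ln\varrho)'&=w'+dw,& w'&=(1-w)j-dw+k,\\
\sigma^2j&=(1-w)w'+w(\la-w),\quad&\g j&=(\ln\varrho)'+(\ln\sigma^2)'+2 .
\end{aligned}
\end{equation}
We use the unknowns
\[
a=\frac w{1-w}>-1,\qquad\mu=\frac{\sigma^2}{(1-w)^2}>0,\qquad\nu=\mu-1 .
\]
The first is suggested by the parameter $a$ of \cite{SWWZ}. Set
\begin{equation}\label{bL}
\begin{gathered}
b=\beta(1+a)(a+\ell)-ma,\\
L_1=da-k(1+a),\qquad L_2=2+2da-k(1+a).
\end{gathered}
\end{equation}
Then \eqref{ss} is equivalent to
\begin{equation}\label{ODEx}
\nu j=b,\qquad a'=(1+a)(j-L_1),\qquad\mu'=\mu\big((\g+1)j-L_2\big),
\end{equation}
together with $(\ln\varrho)'=j+k(1+a)$. The sonic line is $\{\nu=0\}$. With $\dd x=\nu\,\dd\tau$, and a dot for $\dd/\dd\tau$, we obtain the polynomial system
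\begin{equation}\label{ODE}
\begin{aligned}
\dot a&=(1+a)\Delta_1,&\Delta_1&=b-\nu L_1,\\
\dot\mu&=\mu\Delta_2,&\Delta_2&=(\g+1)b-\nu L_2 .
\end{aligned}
\end{equation}
Thus $x$ increases with $\tau$ where $\nu>0$, and decreases where $\nu<0$. We shall often use
\begin{equation}\label{ids}
\Delta_1=a\big(1+\beta(1+a)\big)-\mu L_1,\qquad\Delta_2=(\g+1)\Delta_1-\nu E,
\end{equation}
where
\[
E=L_2-(\g+1)L_1=2+2\beta(1+a)-(\g-1)da .
\]
In the $(a,\mu)$ plane, the profile must start at
\[
P_S=(a_S,\mu_S)=\Big(\frac2{\g-1},\frac{2\g}{\g-1}\Big)
\]
and end at $O=(0,0)$. We denote by $\cC$ the forward orbit of $P_S$ under \eqref{ODE}.

The function $ma/((1+a)(a+\ell))$ increases on $[0,s]$ to its maximum $\beta_+=m/(1+s)^2$. Hence $\beta_*\le\beta_+$. For $0<\beta\le\beta_*$,
\[
b=\beta(a-a_-)(a-a_+),\qquad0<a_-\le\al\le s\le a_+ .
\]
The root $a_-$ increases from $0$ to $\al$ as $\beta$ goes from $0$ to $\beta_*$. The singular points of \eqref{ODE} with $a>0$ and $\mu>0$ are the sonic points $P_\pm=(a_\pm,1)$, and possibly a point $P_E$ with $E=\Delta_1=0$. We write $a_E$ for the zero of the affine function $E$.

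Since $k\le k_+:=\ell\beta_+\le1/2$, both $L_1$ and $L_2$ are increasing, and $L_2>0$ for $a\ge0$. Using $b(a_-)=0$, we find at $a=a_-$ that
\begin{equation}\label{EK}
\begin{gathered}
L_1=a\Big(d-\frac{m\ell}{a+\ell}\Big)>0,\qquad E=\frac{\cK(a)}{a+\ell},\\
\cK(a):=2\ell+d\ell a-(\g-1)da^2 .
\end{gathered}
\end{equation}
The positive root of $\cK$ is $\al_0$. Therefore
\begin{equation}\label{signs}
L_1>0\ \text{ for }a\ge a_-,\qquad b>0\text{ and }E>0\ \text{ for }0\le a<a_- ,
\end{equation}
and $E(a_-)>0$ when $\beta<\beta_*$. Also $\cK(a_S)=-2m\ell<0$, so $\al<a_S\le2$.

At $\beta=\beta_*$, the point $P_-$ merges with $P_+$ if $\al_0>s$, with $P_E$ if $\al_0<s$, and with both if $\al_0=s$. For $\beta$ slightly below $\beta_*$, we set $Q=P_+$ if $\al_0>s$ and $Q=P_E$ otherwise, and we call $a_Q$ its abscissa. Then
\begin{equation}\label{eye}
a_-<a_Q,\qquad b<0<E\quad\text{on }(a_-,a_Q).
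\end{equation}

\subsection{Sketch of the proof}
\textbf{Step 1.} \underline{Near the sonic point.} For $0<\beta<\beta_*$, the point $P_-$ is a stable node, and the ratio $R$ of its eigenvalues increases strictly with $\beta$. One analytic invariant curve, the \emph{fast curve}, is tangent to the fast eigendirection. All other orbits tending to $P_-$ are tangent to the slow one.

\smallskip
\textbf{Step 2.} \underline{From the shock to the sonic point.} Barrier functions and a shooting argument give the following.

\begin{proposition}\label{Pshock}
There is $\beta_0\in(0,\beta_*)$ such that, for $\beta\in[\beta_0,\beta_*]$, the orbit $\cC$ lies in $\{\nu>0\}$ and converges to $P_-$. For $\beta=\beta_0$ it lies on the fast curve. For $\beta\in(\beta_0,\beta_*]$ it eventually satisfies $a<a_-$ and $\Delta_2<0<\Delta_1$.
\end{proposition}

\textbf{Step 3.} \underline{Passing through the sonic point analytically.} As in \cite{MRRS1,SWWZ}, we let $\beta\uparrow\beta_*$, so that $R\to\infty$, and apply the intermediate value theorem. Both the crossing and the side on which the curve comes out have to be controlled.

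\begin{proposition}\label{Pcross}
For $\beta$ slightly below $\beta_*$, there is an orbit $\Gamma\subset\{\nu<0\}$ which joins $P_-$ to $Q$ and is a graph over $(a_-,a_Q)$. There is a sequence $\beta_n\uparrow\beta_*$ for which $\cC$ extends to an analytic invariant curve through $P_-$, and the extension lies strictly below $\Gamma$ immediately to the right of $P_-$.
\end{proposition}

We do not estimate Taylor coefficients. Instead, we continue $\cC$ and $\Gamma$ to complex $a$, along a half turn around $a_-$. The argument of their difference changes by an amount comparable to $R$ along this path. The two conclusions of Proposition \ref{Pcross} hold when the difference ends up real with the right sign. The only possible obstruction is that the difference vanishes identically in $\beta$, and we rule this out by following $\beta$ down to $\beta_0$.

\smallskip
\textbf{Step 4.} \underline{Global extension.} The curves obtained above enter an invariant region in which every orbit tends to $O$.

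\medskip
\noindent\textbf{Organization of the paper.} Sections \ref{Sec.local}, \ref{Sec.shock} and \ref{Sec.cross} carry out Steps 1, 2 and 3. Section \ref{Sec.global} contains Step 4 and the proof of Theorem \ref{Main}.

\section{Local solutions around the sonic point}\label{Sec.local}

In this section $0<\beta<\beta_*$.

\begin{lemma}\label{Lnode}
The linearization of \eqref{ODE} at $P_-$ has eigenvalues $-\Lambda_f<-\Lambda_s<0$. In the $(a,\mu)$ plane, the eigenline of $-\Lambda_f$ has finite positive slope and that of $-\Lambda_s$ has finite negative slope. The ratio $R=\Lambda_f/\Lambda_s$ satisfies $\dd R/\dd\beta>0$.
\end{lemma}

\begin{proof}
All quantities are evaluated at $a=a_-$. Put $B=-(1+a)\pa_ab=m(\ell-a^2)/(a+\ell)>0$. The linearization is the negative of
\[
\begin{pmatrix}B&(1+a)L_1\\(\g+1)B/(1+a)&L_2\end{pmatrix}.
\]
This matrix has positive entries and determinant $BE>0$, which gives the first two claims. Its trace is $\mathcal N/(a+\ell)$, where $\mathcal N=(d+1)\big(a^2+\ell(1+a)\big)+2a$. By \eqref{EK},
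\[
\frac{(1+R)^2}R=\Big(\frac{\mathcal N}{1+a}\Big)^2\cdot\frac{(1+a)^2}{2+da}\cdot\frac{2+da}{\cK(a)}\cdot\frac1{m(\ell-a^2)} .
\]
Each of the four positive factors has positive derivative on $(0,\al)$. For the second we use $d\le4$, and for the third $\cK/(2+da)=\ell-(\g-1)da^2/(2+da)$. Since $\dd a_-/\dd\beta>0$ and $R>1$, the last claim follows.
\end{proof}

We use the Poincar\'e--Dulac theorem with parameters (\cite{Br}, \cite[\S36]{Ar}) in the following form. For $\beta$ near any given $\bar\beta\in(0,\beta_*)$, there are real analytic coordinates $(X_1,X_2)$ centered at $P_-$, depending analytically on $\beta$, in which \eqref{ODE} reads
\begin{equation}\label{PD}
\dot X_1=-\Lambda_sX_1,\qquad\dot X_2=-\Lambda_fX_2+\vartheta(\beta)X_1^N .
\end{equation}
Here $\vartheta$ is analytic and $N\ge2$ is an integer. One takes $N=R(\bar\beta)$ if this is an integer, and $N=2$, $\vartheta=0$ otherwise.

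The fast curve is $\{X_1=0\}$. Every other orbit near $P_-$ is tangent to the slow eigenline. If $R\notin\Z$, such an orbit has the form
\[
X_2=\frac{\vartheta X_1^N}{\Lambda_s(R-N)}+C|X_1|^R .
\]
It extends to an analytic curve through $P_-$ if and only if $C=0$, that is,
\begin{equation}\label{crit}
\Lambda_s(R-N)X_2=\vartheta X_1^N\quad\text{at one of its points.}
\end{equation}

\begin{lemma}\label{Lx}
Consider an invariant curve of \eqref{ODE} through $P_-$ which is $C^1$ (respectively analytic) and tangent to an eigenline. Then it is the trajectory of a $C^1$ (respectively analytic) solution of \eqref{ODEx}. This solution passes from $\nu>0$ to $\nu<0$ at a finite value of $x$, and $j$ is continuous (respectively analytic).
\end{lemma}

\begin{proof}
By Lemma \ref{Lnode}, $\nu$ is a coordinate on the curve. The functions $j=b/\nu$ and $\nu'=\mu\Delta_2/\nu$ extend continuously (respectively analytically) to $\nu=0$. There $\nu'$ equals $-\Lambda_f$ or $-\Lambda_s$, which is negative.
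\end{proof}

\section{Solution curve from the shock to the sonic point}\label{Sec.shock}

\subsection{Barrier functions}
Let
\[
\mathcal A=\{a_-\le a\le a_S,\ \nu>0,\ \mu\ge a^2/\ell\}.
\]
Since $\mu_S/a_S^2=\g(\g-1)/2\ge1/\ell$, we have $P_S\in\mathcal A$. The level sets of $\mu/a^2$ are straight lines through the origin in the $(w,\sigma)$ plane. Barriers of this kind also appear in \cite{JLS1}.

\begin{lemma}\label{Lmono}
For $0<\beta\le\beta_*$, we have $\Delta_1<0$ and $\frac{\dd}{\dd\tau}(\mu/a^2)>0$ in $\mathcal A$.
\end{lemma}

\begin{proof}
From \eqref{ODE},
\begin{equation}\label{psi}
a\frac{\dd}{\dd\tau}\ln\frac\mu{a^2}=-b\big(2-(\g-1)a\big)+\nu\big(2ma-k(1+a)(2+a)\big),
\end{equation}
and $0\le2-(\g-1)a\le2-a$ in $\mathcal A$.

Suppose that $a\le s$. Then $b\le0$, so $\Delta_1<0$ by \eqref{signs}. The inequality $b\le0$ also gives
\[
k(1+a)(2+a)\le ma\,\frac{\ell(2+a)}{a+\ell}<2ma .
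\]
Hence \eqref{psi} is positive.

Suppose that $a\ge s$. Then $b\le\beta_+(a-s)^2\le k_+\nu$, because $(a-s)^2\le a^2-s^2\le s^2\nu$. From $k_+=ms^2/(1+s)^2$ we get $k_+(2+a)\le ma$. So $L_1>k_+$ and $\Delta_1<0$. Moreover, \eqref{psi} is at least $\nu a\big(2m-k_+(a+2+4/a)\big)$. The function $a+4/a$ decreases on $[s,2]$, and $s^2(s+2+4/s)<2(1+s)^2$. So \eqref{psi} is positive in this case too.
\end{proof}

\begin{lemma}\label{Ltri}
For $0<\beta\le\beta_*$, exactly one of the following holds.
\begin{enumerate}[(I)]
\item $\cC$ reaches the line $a=a_-$ while staying in $\{\nu>0\}$. It then remains in $\{\nu>0\}$, converges to $P_-$, and eventually satisfies $a<a_-$ and $\Delta_2<0<\Delta_1$.
\item $\cC$ reaches the line $\nu=0$ while staying in $\{a>a_-\}$.
\item $\cC$ stays in $\{a>a_-,\ \nu>0\}$ and converges to $P_-$. If $\beta<\beta_*$, it lies on the fast curve.
\end{enumerate}
The sets of parameters of types (I) and (II) are open in $(0,\beta_*]$.
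\end{lemma}

\begin{proof}
For $0\le a\le a_S$ and large $\nu$ we have $\Delta_2<0$, so $\mu$ stays bounded. By Lemma \ref{Lmono}, as long as $a>a_-$ and $\nu>0$, the orbit remains in $\mathcal A$ and $a$ decreases.

If it reaches $a=a_-$, the crossing is transversal, since $\Delta_1=-\nu L_1$. If it reaches $\nu=0$, then $a<s$, because $\mu/a^2$ has strictly increased. Hence $\Delta_2=(\g+1)b<0$ there, and this crossing is transversal too. This proves the openness.

Suppose that neither happens. The limit set is then invariant and contained in a vertical line, so $\Delta_1=0$ on it. By the proof of Lemma \ref{Lmono}, the only zero of $\Delta_1$ in $\overline{\mathcal A}$ is $P_-$. If $\beta<\beta_*$, Lemma \ref{Lnode} shows that the orbit cannot be tangent to the slow eigenline. This is (III).

In case (I), the orbit enters $\mathcal D=\{0<a<a_-,\ \nu>0\}$. This set is forward invariant, because $\Delta_1=k\mu>0$ on $a=0$, $\Delta_1<0$ on $a=a_-$, and $\Delta_2>0$ on $\nu=0$. At a zero of $\Delta_1$ in $\mathcal D$ we have $L_1>0$, and \eqref{ids} and \eqref{signs} give
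\[
\dot\Delta_1=-L_1\mu\Delta_2=L_1\mu\nu E>0 .
\]
So $a$ is eventually monotone. As before, the limit set lies on a vertical line and in $\{\Delta_1=0\}$. It is therefore a singular point in $\overline{\mathcal D}$, which must be $P_-$. In particular $\Delta_1>0$ eventually. At a zero of $\Delta_2$ in $\mathcal D$ we have $\Delta_1>0$, and
\[
\dot\Delta_2=\big((\g+1)\pa_ab-\nu\pa_aL_2\big)(1+a)\Delta_1<0 .
\]
Since $\nu\to0^+$, we conclude that $\Delta_2<0$ eventually.
\end{proof}

\subsection{The two ends of the parameter interval}

\begin{lemma}\label{Lsmall}
All small $\beta>0$ are of type (II).
\end{lemma}

\begin{proof}
For $\beta=0$ we have $\Delta_1=-a(m+d\nu)$ and $\Delta_2=-(\g+1)ma-2\nu(1+da)$. Thus $a$ stays positive, and $\dot\nu\le-2\nu$ while $\nu>0$. During this time $\chi=\nu/a$ satisfies
\[
\dot\chi=-(\g+1)m\mu+\chi\big((d-2)\mu-1-a-da\mu\big)\le-(\g+1)m+\nu\chi ,
\]
where we used $d\le3$. Since $\int\nu\,\dd\tau$ is bounded, $\chi$ vanishes in finite time. So $\cC$ crosses $\nu=0$ transversally at some $a>0$. This persists for small $\beta>0$, and $a_-\to0$ as $\beta\to0$.
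\end{proof}

\begin{lemma}\label{Lstar}
The parameter $\beta_*$ is of type (I).
\end{lemma}

\begin{proof}
Here $a_-=\al$. Suppose first that $\g(\g-1)\al^2\ge2$. Then $\mu/a^2\ge1/\al^2$ at $P_S$, and this quantity increases strictly while $a\ge\al$. This excludes (II) and (III).

If $\al=s$, then $\g(\g-1)\al^2=2(\g-1)\ge2$. If $\al=\al_0$, then $\g(\g-1)\al^2=4/d+2\al$. It remains to treat
\[
d=3,\qquad\al=\al_0<1/3,\qquad\text{and hence}\quad\g>4 .
\]
In this case we use the segment from $P_-$ to $P_S$ as a barrier.

\emph{Bounds on the parameters.} The number $\theta=(\g-1)\al$ is the positive root of $\g\theta^2-2\theta-\frac43(\g-1)$. This polynomial is negative at $\frac87+\frac2{5\g}$ and positive at $\frac76+\frac7{12\g}$, so $\theta$ lies between these two numbers. Put $\kappa=1/(2-\theta)$. The lower bound on $\theta$ gives $\kappa>\frac76+\frac{49}{90\g}$, and hence
\begin{equation}\label{kap}
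\kappa>\tfrac76,\qquad2\g-\kappa(\g+1)<\tfrac56\g-1.7 .
\end{equation}
Since $E(\al)=0$, we have $\beta=(3\theta-2)/(2+2\al)$. The bounds $\theta>8/7$ and $\al<1/3$ give $\beta>1/2$. The bound $\theta<\frac76+\frac7{12\g}<\frac{7(\g-1)}{6\g-9}$ gives $\beta<3/4$.

Write $\xi=a-\al$. Then $E=-E_1\xi$, with $E_1=3(\g-1)-2\beta>3\g-4.5$. Also $b=-g\xi$, with $g=\beta(a_+-a)$. Since $\g>4$, we have $a_S<s\le a_+$. So for $\al\le a\le a_S$,
\[
0<g\le-\pa_ab(\al)=2-\beta(1+\ell+2\al)<\tfrac32 .
\]

\emph{The barrier.} The segment is $\nu=(\g+1)\kappa\xi$, $0<\xi\le\xi_S$, where $\xi_S=1/(\kappa(\g-1))$. On it, using $(\g+1)L_1=L_2+E_1\xi$, we find
\begin{equation}\label{bar}
\frac{\dd}{\dd\tau}\big(\nu-(\g+1)\kappa\xi\big)=(\g+1)\xi\Big[\kappa^2(1+a)E_1\xi-(g+\kappa L_2)\big(\mu-\kappa(1+a)\big)\Big].
\end{equation}
Along the segment, $\mu-\kappa(1+a)$ is affine in $\xi$. It is negative at $\xi=0$ and equals $\kappa\xi_S\big(2\g-\kappa(\g+1)\big)$ at $\xi_S$. By \eqref{kap}, it is less than $\kappa\xi(\frac56\g-1.7)$. Next, since $a/(1+a)\le2/(\g+1)$,
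\[
\frac{g/\kappa+L_2}{1+a}<\frac{3.3+6a}{1+a}\le3.3+\frac{5.4}{\g+1}.
\]
So \eqref{bar} is positive, because
\[
3\g-4.5-\Big(3.3+\frac{5.4}{\g+1}\Big)\Big(\frac56\g-1.7\Big)=\frac{\g+1}4+\frac{13.68}{\g+1}-3.64\ge2\sqrt{3.42}-3.64>0 .
\]

Hence $\cC$ stays above the segment while $a>\al$, which excludes (II). By \eqref{ids},
\[
\frac{\dd}{\dd\tau}\ln\frac{\mu}{(1+a)^{\g+1}}=-\nu E\ge0\qquad\text{for }a\ge\al,\ \nu\ge0 .
\]
In case (III) we would therefore have $\mu\le\big((1+a)/(1+\al)\big)^{\g+1}$ along $\cC$. Near $P_-$ this lies below the segment, since $\kappa>1$. So (III) is excluded as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pshock}]
Let $(\beta_0,\beta_*]$ be the largest interval of parameters of type (I) that ends at $\beta_*$. By the last three lemmas it is nonempty, $\beta_0>0$, and $\beta_0$ is of neither type (I) nor type (II). So $\beta_0$ is of type (III).
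\end{proof}

\section{Solution curve passing through the sonic point}\label{Sec.cross}

\subsection{A model equation}
Let $q\in\{1,2\}$. Let $H(\zeta,Y,\eps)$ be real analytic near the origin, with $H(0)=0$ and $\pa_YH(0)=1$. Consider
\begin{equation}\label{model}
\frac1q\,\zeta(\zeta^q-\eps^q)\frac{\dd Y}{\dd\zeta}=H(\zeta,Y,\eps).
\end{equation}
The value $\zeta=\eps$ will correspond to $P_-$, and $\zeta=0$ to $Q$. The case $q=2$ is the triple point.

\begin{proposition}\label{Pmodel}
Let $Y_F(\zeta;\eps)$ be a real analytic family of solutions of \eqref{model}, defined near a segment $\{0<\zeta<\zeta_1,\ \eps=0\}$, such that $Y_F(\zeta;0)\to0$ as $\zeta\downarrow0$. Let $\delta>0$ be small. For all small $\eps>0$, there is a real solution $G$ on $(0,\eps)$ with $|G|\le\delta$, and $Y_F$ continues to a bounded solution down to $\zeta=\eps$. Moreover, at least one of the following holds.
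\begin{enumerate}[(a)]
\item $Y_F$ extends analytically across $\zeta=\eps$ for every small $\eps>0$.
\item There is a sequence $\eps_n\downarrow0$ for which $Y_F$ extends analytically across $\zeta=\eps_n$, and $Y_F>G$ immediately to the left of $\eps_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{\bf Step 1.} \emph{Complex time.} Write $H=Y+h$. Since $\delta$ is small, there is $\delta'>0$ such that, for complex arguments,
\[
|h|\le\delta/4,\qquad|\pa_Yh|\le1/8\qquad\text{when}\quad|\zeta|,|\eps|\le\delta',\ |Y|\le\delta .
\]
We let $\eta=\eps^q$ vary in the sector $\mathcal S=\{0<|\eta|<\eta_0,\ |\arg\eta|<2\pi/3\}$, with $\eps$ the principal root. The substitution
\begin{equation}\label{zz}
\zeta^q=\frac\eta{1-\e^{\eta z}}
\end{equation}
gives $\dd\zeta/\dd z=\zeta(\zeta^q-\eta)/q$, so \eqref{model} becomes
\begin{equation}\label{Yz}
\frac{\dd Y}{\dd z}=Y+h(\zeta(z),Y,\eps).
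\end{equation}
The poles of \eqref{zz} form the set $\Pi=2\pi i\eta^{-1}\Z$, and $|\zeta|^q\le C\big(|\eta|+1/\operatorname{dist}(z,\Pi)\big)$. We fix $M$ large, and then $\eta_0$ small, so that $|\zeta|,|\eps|\le\delta'$ whenever $\operatorname{dist}(z,\Pi)\ge M/2$.

At $z=-M$ we choose the branch of $\zeta$ that tends to $M^{-1/q}$ as $\eta\to0$. We continue it along the paths below, all of which pass above $z=0$. By the hypothesis on $Y_F$, we may assume that the value of $Y_F$ at $z=-M$ is holomorphic in $\eta\in\mathcal S$ and has modulus less than $\delta$.

Two facts hold along paths at distance at least $M/2$ from $\Pi$.

(F1) Along a segment of direction $\e^{i\phi}$ with $|\phi-\pi|\le\pi/4$, the disc $|Y|\le\delta$ is invariant. Indeed, the derivative of $|Y|$ is at most $-|Y|/\sqrt2+\delta/4$.

(F2) On a ray of direction $\e^{i\phi}$ with $|\phi|\le\pi/4$, there is exactly one solution with $|Y|\le\delta$. It is the fixed point of the contraction
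\[
Y\mapsto-\int_z^{\infty\e^{i\phi}}\e^{z-z'}h\big(\zeta(z'),Y(z'),\eps\big)\,\dd z' .
\]
The fixed point is holomorphic in $\eta$. If a domain is a union of such rays with one direction, the same argument gives a holomorphic solution on the domain.

\smallskip
\underline{\bf Step 2.} \emph{A holomorphic function of the parameter.} We apply (F2) to a ray starting at $iM$. We take $\phi=-\pi/4$ if $-\pi/6<\arg\eta<2\pi/3$, and $\phi=\pi/4$ if $-2\pi/3<\arg\eta<\pi/6$. In both cases $|\phi+\arg\eta|\le5\pi/12$. So the ray stays at distance at least $M/\sqrt2$ from $0$, and at least $1/|\eta|$ from the other poles.

If $|\arg\eta|<\pi/6$, the whole sector between the two rays stays away from $\Pi$. Then (F2) with $\phi=0$ gives a solution on this sector, which agrees with the other two by uniqueness. We have thus defined a solution $G$ whose value at $iM$ is holomorphic in $\eta\in\mathcal S$.

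Let $z_*=(-2+i)M$. By (F1), we can continue $G$ along the segment from $iM$ to $z_*$, and $Y_F$ along the segment from $-M$ to $z_*$. The function
\[
Z(\eta)=Y_F(z_*)-G(z_*)
\]
is holomorphic in $\mathcal S$, and $|Z|\le2\delta$.

\smallskip
\underline{\bf Step 3.} \emph{Real parameters.} Let $\eta>0$. By (F2) with $\phi=0$, $G$ extends to the strip $M\le\operatorname{Im}z\le\pi/\eta$, with $|G|\le\delta$. On the upper edge, $\zeta=\big(\eta/(1+\e^{\eta\operatorname{Re}z})\big)^{1/q}$ is real and runs through $(0,\eps)$. By uniqueness, $G$ is real there. This is the solution in the statement.

By (F1), $Y_F$ extends holomorphically to the sector $|\arg(-M-z)|\le\pi/4$, with $|Y_F|\le\delta$. It is real on $(-\infty,-M]$, where $\zeta$ decreases to $\eps$ as $z\to-\infty$.

Let $z_1=-M+(-1+i)\pi/\eta$. The segment $[z_*,z_1]$ lies in both domains. The difference $W=Y_F-G$ solves $W'=(1+h_1)W$, where
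\[
h_1=\int_0^1\pa_Yh(\zeta,G+tW,\eps)\,\dd t,\qquad|h_1|\le\tfrac18 .
\]
Therefore
\begin{equation}\label{wind}
W(z_1)=Z(\eta)\exp\int_{z_*}^{z_1}(1+h_1)\,\dd z .
\end{equation}
Let $\Theta(\eta)$ be the imaginary part of the integral. It is continuous in $\eta$, and for small $\eta$,
\begin{equation}\label{Theta}
\Theta(\eta)\ge\Big(1-\frac{\sqrt2}8\Big)\Big(\frac\pi\eta-M\Big)\ge\frac1\eta .
\end{equation}

Suppose that $W(z_1)$ is real. Then $Y_F(z_1)$ is real, so $Y_F$ is real on both horizontal sides of the half-strip
\[
\{\operatorname{Re}z<\operatorname{Re}z_1,\ 0\le\operatorname{Im}z\le\pi/\eta\}.
\]
The map $z\mapsto\e^{\eta z}$ sends this half-strip onto a half-disc with its center removed. By Schwarz reflection and boundedness, $Y_F$ is an analytic function of $\e^{\eta z}$ near $0$. By \eqref{zz}, it is an analytic function of $\zeta$ near $\eps$. If moreover $W(z_1)>0$, then $W>0$ on the whole upper side of the half-strip, so $Y_F>G$ to the left of $\zeta=\eps$.

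\smallskip
\underline{\bf Step 4.} \emph{Counting.} If $Z\equiv0$, then $W(z_1)=0$ for all small $\eta>0$, and (a) holds. Assume that $Z\not\equiv0$. Then at least one of the functions
\[
Z(\eta)+\overline{Z(\bar\eta)},\qquad i\big(Z(\eta)-\overline{Z(\bar\eta)}\big)
\]
is not identically zero. Call it $Z_0$. It is bounded and holomorphic in $\mathcal S$. The image of $\mathcal S$ under $\eta\mapsto\eta^{-3/4}$ contains a right half-plane. Fix a small $\eta_1>0$. By the Blaschke condition in that half-plane, the zeros $t_i$ of $Z_0$ in $(0,\eta_1]$ satisfy $\sum t_i^{3/4}<\infty$. So the number $n(\eta)$ of zeros in $[\eta,\eta_1]$ is $O(\eta^{-3/4})$.

On a real interval where $Z_0\ne0$, the values of $Z$ lie in an open half-plane bounded by a line through $0$. A continuous argument of $Z$ therefore varies by at most $\pi$ on it.

Suppose that $W(z_1)$ is not a positive real number for any $\eta\in(0,\eta_1]$. By \eqref{wind}, $\arg Z+\Theta$ avoids $2\pi\Z$ on each such interval. Hence $\Theta$ oscillates by at most $3\pi$ on it. Since $\Theta$ is continuous,
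\[
\Theta(\eta)\le\Theta(\eta_1)+3\pi\big(n(\eta)+1\big)=O(\eta^{-3/4}),
\]
which contradicts \eqref{Theta}. As $\eta_1$ can be taken arbitrarily small, $W(z_1)>0$ along a sequence $\eta\downarrow0$. By Step 3, (b) holds.
\end{proof}

\subsection{Reduction to the model equation}
Near $(a,\beta)=(\al,\beta_*)$, put
\begin{equation}\label{defY}
f=bE,\qquad\nu_0=\frac{(\g+1)b}{L_2},\qquad\nu=\nu_0+fV .
\end{equation}
Then
\begin{equation}\label{DV}
\Delta_2=-L_2fV,\qquad\Delta_1=\frac f{L_2}(1-L_1L_2V),
\end{equation}
and the orbits of \eqref{ODE} satisfy
\begin{equation}\label{Veq}
f\frac{\dd V}{\dd a}=\widehat H:=-\frac{\mu L_2^2V}{(1+a)(1-L_1L_2V)}-\pa_a\nu_0-V\pa_af ,
\end{equation}
where $\mu=1+\nu_0+fV$. At $(\al,\beta_*)$ we have $f=\pa_af=\nu_0=0$ and $\pa_a\nu_0\le0$. So at this point $\widehat H$ is a function of $V\in[0,1/(L_1L_2))$ with negative derivative and a unique zero $V_*$. We set $Y=V-V_*$.

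\begin{lemma}\label{Llim}
For $\beta=\beta_*$, we have $Y\to0$ along $\cC$.
\end{lemma}

\begin{proof}
By Proposition \ref{Pshock}, the tail of $\cC$ is a graph over an interval ending at $\al$, on which $f>0$ and $\Delta_2<0<\Delta_1$. By \eqref{DV}, $0<V<1/(L_1L_2)$ on it. Also $\mu\to1$. Given $\delta>0$, there is thus $c>0$ such that, for $a$ close to $\al$, $\widehat H\le-c$ where $Y\ge\delta$ and $\widehat H\ge c$ where $Y\le-\delta$. Since $\int^\al\dd a/f=+\infty$, equation \eqref{Veq} forces $|Y|\le\delta$ eventually.
\end{proof}

We now define a coordinate $\zeta$, decreasing in $a$, with $\zeta(a_Q)=0$. We let $\eps=\zeta(a_-)$.
\begin{itemize}
\item If $\al_0>s$, take $q=1$ and $\zeta=a_+-a$. The roots $a_\pm$ are analytic in $\sqrt{\beta_*-\beta}$, and $\eps\sim c\sqrt{\beta_*-\beta}$ with $c>0$.
\item If $\al_0<s$, take $q=1$ and $\zeta=a_E-a$. By \eqref{EK}, $E(a_-)$ has a simple zero at $\beta=\beta_*$. So $\eps\sim c(\beta_*-\beta)$ with $c>0$.
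\item If $\al_0=s$, take $q=2$. The numbers $u_\pm=a_E-a_\pm$ are analytic in $t=\sqrt{\beta_*-\beta}$, and $u_\pm=\mp ct+O(t^2)$ with $c>0$. So $c_1=-(u_++u_-)/(2u_+u_-)$ is analytic at $t=0$. Take
\[
\zeta=\frac{a_E-a}{1+c_1(a_E-a)} .
\]
Then $\zeta(a_+)=-\eps$ and $\eps\sim ct$.
\end{itemize}
In each case $\beta$ is an analytic function of $\eps$, and $\zeta$ is analytic in $(a,\eps)$. Moreover, $f$ is the product of $\zeta(\zeta^q-\eps^q)$ and a positive analytic function. So \eqref{Veq} takes the form \eqref{model}, with $H(0)=0$ and $\pa_YH(0)>0$. Multiplying $\zeta$ and $\eps$ by the same positive constant, we arrange that $\pa_YH(0)=1$.

The orbit $\cC$ depends analytically on $\beta$. By Lemma \ref{Llim}, it defines a family $Y_F$ to which Proposition \ref{Pmodel} applies.

\subsection{Proof of Proposition \ref{Pcross}}
We first exclude alternative (a).

\begin{lemma}\label{Lnd}
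It is impossible that $\cC$ extends to an analytic curve through $P_-$ for all $\beta$ in an interval $(\bar\beta,\beta_*)$.
\end{lemma}

\begin{proof}
Assume the contrary. Let $\bar\beta\in[\beta_0,\beta_*)$ be minimal such that $\cC$ has this property for all $\beta\in(\bar\beta,\beta_*)$ with $R(\beta)\notin\Z$. We use the coordinates \eqref{PD} near $\bar\beta$.

For $\beta=\bar\beta$, the orbit $\cC$ converges to $P_-$. So its position $(X_1(\beta),X_2(\beta))$ at a fixed large time is defined and analytic for $\beta$ near $\bar\beta$. By Proposition \ref{Pshock} and Lemma \ref{Lnode}, $X_1(\beta)\ne0$ for $\beta>\beta_0$. By \eqref{crit},
\begin{equation}\label{ident}
\Lambda_s(\beta)\big(R(\beta)-N\big)X_2(\beta)=\vartheta(\beta)X_1(\beta)^N
\end{equation}
for $\beta$ slightly larger than $\bar\beta$. Both sides are analytic, so \eqref{ident} holds in a full neighborhood of $\bar\beta$. If $\bar\beta>\beta_0$, then \eqref{crit} contradicts the minimality of $\bar\beta$.

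Hence $\bar\beta=\beta_0$. There $\cC$ lies on the fast curve, so $X_1(\beta_0)=0$ and $X_2(\beta_0)\ne0$. The right side of \eqref{ident} vanishes at $\beta_0$ to order at least $N\ge2$. The left side vanishes to order at most one, since $\dd R/\dd\beta>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcross}]
Apply Proposition \ref{Pmodel}, with $\delta$ so small that
\[
1-L_1L_2V>0,\qquad\frac{\g+1}{L_2}+EV>0
\]
for $|V-V_*|\le\delta$ and $a\in[a_-,a_Q]$. Let $\Gamma$ be the graph of $\nu=\nu_0+f\,(V_*+G)$ over $(a_-,a_Q)$. By \eqref{eye}, \eqref{defY} and \eqref{DV}, we have $\nu<0$ and $\Delta_1<0$ on $\Gamma$. Since $f$ vanishes at $a_-$ and $a_Q$, the curve $\Gamma$ is an orbit joining $P_-$ to $Q$.

If $Y_F$ is analytic across $\zeta=\eps$, then \eqref{defY} extends $\cC$ to an analytic invariant curve through $P_-$. By Lemma \ref{Lnd}, alternative (a) fails, so (b) holds. Finally, $f<0$ on $(a_-,a_Q)$. So the inequality $Y_F>G$ means that the extension lies below $\Gamma$.
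\end{proof}

\section{Global extension of the solution curve}\label{Sec.global}

In this section $0<\beta<\beta_*$. We follow orbits in $\{\nu<0\}$ in the direction of increasing $x$, that is, of decreasing $\tau$. Thus $a$ decreases where $\Delta_1>0$, and $\mu$ decreases where $\Delta_2>0$.

\subsection{The supersonic region}
Let $\Omega=\{-1<a<a_-,\ 0<\mu<1\}$.

\begin{lemma}\label{LO}
A solution of \eqref{ODEx} that enters $\Omega$ stays in $\Omega$ and exists for all larger $x$. As $x\to\infty$, the functions $\e^{\la x}w$, $\e^{\la x}\sigma$ and $\varrho$ have finite limits, and the last two limits are positive.
\end{lemma}

\begin{proof}
We claim that $\Delta_2>0$ on $\overline\Omega\setminus\{P_-\}$. The function $\Delta_2$ is affine in $\mu$, and equals $(\g+1)b$ at $\mu=1$. At $\mu=0$ it equals
\[
(\g+1)b+L_2=2\la(1+a)-a\big((\g-1)m-\beta(\g+1)(1+a)\big).
\]
For $0\le a\le a_-$, the left side is positive. For $-1\le a\le0$, the right side is positive. Indeed $\beta\le m/(1+s)^2$, and
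\[
\frac{\g+1}{\g-1}=\frac{2+s^2}{2-s^2}\le1+2s^2\le(1+s)^2 .
\]
This proves the claim.

On the side $a=a_-$ we have $\Delta_1=-\nu L_1>0$, and the lines $a=-1$ and $\mu=0$ are invariant. So the orbit stays in $\Omega$, and $\mu$ decreases to $0$. The first identity in \eqref{ids} then shows that $a\to0$. Since $\nu\to-1$, we have $x\to\infty$.

Near $O$, the system \eqref{ODEx} is regular, with linear part
\[
a'=-\la a-k\mu,\qquad\mu'=-2\la\mu ,
\]
and $\mu'/\mu=-2\la+O(|a|+\mu)$. Hence $\e^{\la x}a$ has a finite limit and $\e^{2\la x}\mu$ has a positive limit. Finally, $(\ln\varrho)'=b/\nu+k(1+a)=O(|a|+\mu)$ is integrable.
\end{proof}

\begin{lemma}\label{Lexit}
Let $\beta$ be slightly below $\beta_*$. An orbit that leaves $P_-$ to the right, tangent to the slow eigenline and strictly below $\Gamma$, enters $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{ids}, the Jacobian determinant of \eqref{ODE} at $Q$ has the sign of $-E\pa_a\Delta_1-\nu L_1\pa_aE$. If $Q=P_+$, then $\nu=0$, $E>0$ and $\pa_a\Delta_1=\pa_ab>0$. If $Q=P_E$, then $E=0$, $\nu<0$ and $\pa_aE<0$. In both cases $Q$ is a saddle. Its eigenlines are not vertical, because $L_1\ne0$. So $\Gamma$ is the only orbit that tends to $Q$ from $a<a_Q$ as $x$ increases.

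Along the given orbit, $\Delta_1<0$ initially. As long as this holds, the orbit is a graph lying between $\mu=0$ and $\Gamma$. It cannot reach the line $a=a_Q$, since $\Delta_1>0$ on that line below $Q$. If $\Delta_1<0$ held forever, the orbit would converge to a singular point with $a_-<a\le a_Q$. There is none on $\mu=0$, where $\Delta_1>0$. So the limit would be $Q$, which we have excluded. Hence $\Delta_1$ vanishes at a point with $a_-<a<a_Q$ and $\nu<0$.

In the region $\{a_-\le a<a_Q,\ \nu<0\}$, the inequality $\Delta_1\ge0$ implies $\Delta_2=(\g+1)\Delta_1-\nu E>0$. At a zero of $\Delta_1$ in this region, $-\dot\Delta_1=L_1\mu\Delta_2>0$. So from that point on, $\Delta_1$ and $\Delta_2$ are positive, and $a$ and $\mu$ decrease. There is no singular point to which the orbit could converge. It therefore crosses $a=a_-$ and enters $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
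Let $\la_0=1+\beta_0$. In each of the three cases we construct an invariant curve of \eqref{ODE} that starts with $\cC$, crosses the sonic line only at $P_-$, and then enters $\Omega$. Lemmas \ref{Lx} and \ref{LO} turn it into a solution of \eqref{ODEx} on $[0,\infty)$ which starts at $P_S$. We obtain $\varrho$ by integrating $(\ln\varrho)'=j+k(1+a)$ from the value in \eqref{RH}. The result is a converging shock. It is analytic if the curve is analytic at $P_-$, because \eqref{ODEx} is regular at every other point of the curve.

(i) For $\beta=\beta_0$, the orbit $\cC$ lies on the analytic fast curve, by Proposition \ref{Pshock}. This curve has positive slope at $P_-$, so its other branch enters $\Omega$.

(ii) Let $\beta_0<\beta<\beta_*$. Then $\cC$ reaches $P_-$ tangent to the slow eigenline. Take a point $(a_-,\mu)$ with $\mu$ slightly less than $1$, and follow its orbit for increasing $\tau$. Near $P_-$, the quadrant $\{a>a_-,\ \nu<0\}$ is invariant for increasing $\tau$, because $\Delta_1>0$ on its vertical side and $\Delta_2<0$ on its horizontal side. So this orbit converges to $P_-$ inside the quadrant, tangent to the slow eigenline. Together with $\cC$ it forms a $C^1$ invariant curve through $P_-$. Followed in the direction of increasing $x$, this curve enters $\Omega$ at the chosen point.

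(iii) Let $\beta_n$ be given by Proposition \ref{Pcross}. Passing to a subsequence, we may assume that $\beta_0<\beta_1<\beta_2<\cdots$. For $\beta=\beta_n$ with $n\ge1$, the orbit $\cC$ extends analytically through $P_-$, tangent to the slow eigenline. The extension enters $\Omega$ by Lemma \ref{Lexit}. We set $\la_n=1+\beta_n$. \qed

\end{document}
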